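\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ab}{\overline{\mathbb{A}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Stabilization for the fragmentation-diffusion equation]{The Fragmentation Equation with Size Diffusion: Necessary and Sufficient Conditions for Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauren\c{c}ot and Walker showed that the semigroup associated with the fragmentation equation with size diffusion is compact and converges exponentially fast in weighted $L_1$-spaces if the fragmentation rate diverges at infinity. Keeping their moment condition on the fragments, we determine exactly which rates have these properties. Convergence is exponential if and only if the integrals of the rate over distant intervals of some fixed length stay away from zero. The semigroup is compact if and only if these integrals diverge for every length. Without the moment condition, the closure of the operator still generates a mass-conserving semigroup, and convergence and exponential convergence are characterized by means of a Volterra equation. In the space of distributions with finite mass, closedness fails in general, and sharp criteria for analyticity and compactness are obtained for monotone rates and self-similar fragment distributions.
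\end{abstract}

\maketitle

\section{Introduction}

We characterize the coefficients for which the solutions to
\begin{subequations}\label{FD}
\begin{align}
\partial_t\phi(t,x)-\partial_x^2\phi(t,x)&=-a(x)\phi(t,x)+\int_x^\infty a(y)b(x,y)\phi(t,y)\rd y\,,\qquad t,x>0\,,\\
\phi(t,0)&=0\,,\qquad \phi(0,x)=f(x)\,,
\end{align}
\end{subequations}
approach an equilibrium, and those for which they do so at an exponential rate. Here $\phi(t,\cdot)$ is the size distribution of a population of particles. A particle of size $y$ breaks at rate $a(y)$ into fragments distributed according to $b(\cdot,y)$, and its size diffuses between two such events. The model arises in the description of ice crystals \cite{FJMOS}, and \cite{BLL} gives an account of the theory without diffusion. Our only standing assumptions are that $a$ and $b$ are nonnegative and measurable with
\begin{equation}\label{AB}
a\in L_{\infty,loc}([0,\infty))\,,\qquad \int_0^y xb(x,y)\rd x=y\,,\quad y>0\,.
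\end{equation}

For $m\ge1$, let $X_{1,m}:=L_1((0,\infty),(x+x^m)\mathrm{d}x)$ and $X_1:=X_{1,1}$. We set
\[
\langle f,V\rangle:=\int_0^\infty xf(x)V(x)\rd x\,,\qquad w_m(x):=(1+x^2)^{(m-1)/2}\,,
\]
and use on $X_{1,m}$ the equivalent norm $\|f\|_m:=\langle|f|,w_m\rangle$. The mass of $f$ is $M_1(f):=\langle f,1\rangle$. The operator governing \eqref{FD} in $X_{1,m}$ is
\[
\A_mf:=f''-af+Bf\,,\qquad Bf(x):=\int_x^\infty a(y)b(x,y)f(y)\rd y\,,
\]
with domain $\mathcal{D}_m:=\{f\in X_{1,m}: f''\in X_{1,m},\ af\in X_{1,m},\ f(0)=0\}$. The effect of one breakup is measured by
\[
\delta(y):=1-\frac1{y^3}\int_0^y x^3b(x,y)\rd x\in(0,1)\,,
\]
and some of the results require that
\begin{equation}\label{D}
\delta_0:=\inf_{y>0}\delta(y)>0\,.
\end{equation}
Since $1-z\le1-z^2\le2(1-z)$ on $[0,1]$, this is equivalent to the condition on the second moment of $b$ imposed in \cite{LW}.

The closest earlier work is that of Lauren\c{c}ot and Walker \cite{LW}. By \cite[Theorem~1.1]{LW}, some extension $\tilde{\A}_1$ of $\A_1$ generates a positive contraction semigroup on $X_1$. If \eqref{D} holds and $m>1$, then $\A_m$ itself generates a positive analytic semigroup, which is immediately compact when $a(x)\to\infty$ as $x\to\infty$. If, on top of all this, $a>0$ and $b>0$, then solutions converge exponentially fast in $X_{1,m}$ \cite[Theorem~1.5]{LW}. When the divergence of $a$ is weakened to $\liminf_{x\to\infty}a(x)>0$, a stationary solution still exists \cite[Proposition~1.6]{LW}. The long-term behavior in that case is left open in \cite{LW}, and so is the question whether $\tilde{\A}_1=\A_1$. Stationary solutions are also studied in \cite{Lau,LW2}, and coagulation is added to the model in \cite{LW3}.

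We first identify the generator.

\begin{theorem}\label{T1}
Assume \eqref{AB}.
\begin{itemize}
\item[(a)] The closure $\Ab_1$ of $\A_1$ generates a positive strongly continuous semigroup $(S(t))_{t\ge0}$ of contractions on $X_1$, and $M_1(S(t)f)=M_1(f)$ for $f\in X_1$ and $t\ge0$. For every $m\ge1$, its restriction to $X_{1,m}$ is a strongly continuous semigroup with generator $\Ab_m$. No other extension of $\A_m$ is a generator. In particular, $\tilde{\A}_1=\Ab_1$.
\item[(b)] There are $a$ and $b$ satisfying \eqref{AB} such that, for every $m\ge1$, the operator $\A_m$ is not closed and $S$ is not analytic on $X_{1,m}$.
\end{itemize}
\end{theorem}

By a \emph{steady state} we mean a nonnegative $\psi\in\ker\Ab_1$ with $M_1(\psi)=1$. We say that $(E_m)$ holds if there are a steady state $\psi\in X_{1,m}$ and $C,\nu>0$ such that
\begin{equation}\tag{$E_m$}
\|S(t)f-M_1(f)\psi\|_m\le Ce^{-\nu t}\|f\|_m\,,\qquad t\ge0\,,\ f\in X_{1,m}\,.
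\end{equation}
Our main result is that, under \eqref{D}, both $(E_m)$ and compactness are decided by
\[
\kappa(\ell):=\liminf_{x\to\infty}\int_x^{x+\ell}a(y)\rd y\in[0,\infty]\,,\qquad \ell>0\,.
\]

\begin{theorem}\label{T2}
Assume \eqref{AB} and \eqref{D}, and let $m>1$.
\begin{itemize}
\item[(a)] $(E_m)$ holds if and only if $\kappa(\ell)>0$ for some $\ell>0$. In that case the steady state is unique, is positive, and belongs to $\mathcal{D}_k$ for all $k\ge1$.
\item[(b)] $S(t)$ is compact on $X_{1,m}$ for one, equivalently for all, $t>0$ if and only if $\kappa(\ell)=\infty$ for all $\ell>0$.
\end{itemize}
\end{theorem}

In particular, convergence is exponential whenever $\liminf_{x\to\infty}a(x)>0$. No positivity of $a$ or $b$ is needed. For instance, (a) applies to every nontrivial periodic rate, and (b) to $a(x)=x\sin^2x$. The two conditions on $\kappa$ are familiar from the theory of Schr\"odinger operators. The first is related to the exponential stability of absorption semigroups \cite{AB}, and the second is Molchanov's criterion for a discrete spectrum \cite{Mol}.

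We next drop \eqref{D}. The answer then depends on $a$ and $b$ jointly, and we express it through a linear Volterra equation rather than in closed form. Put
\[
JV(y):=\frac1y\int_0^y\big(V(y)-V(x)\big)\,xb(x,y)\rd x\,.
\]
For a real $G\in L_{\infty,loc}([0,\infty))$, let $\U[G]$ be the unique solution $U\in C([0,\infty))$ to
\begin{equation}\label{Vol}
U(x)=\int_0^x y\Big(1-\frac yx\Big)\big[G(y)+a(y)JU(y)\big]\rd y\,,\qquad x>0\,.
\end{equation}
It is given by a convergent series of iterated integrals of the coefficients, see Lemma~\ref{LVol}. With $\chi_r:=\mathbf{1}_{(0,r)}$, we define
\[
\sigma(r):=\inf_{x>0}\frac{\U[\chi_r](x)}{\U[1](x)}\in[0,1]\,,\qquad r>0\,.
\]

\begin{theorem}\label{T3}
Assume \eqref{AB}.
\begin{itemize}
\item[(a)] For all $f\in X_1$ and $r>0$,
\[
\lim_{t\to\infty}\int_0^r xS(t)f(x)\rd x=\sigma(r)M_1(f)\,.
\]
Either $\sigma\equiv0$ and there is no steady state, or $\sigma>0$ on $(0,\infty)$ and $\psi(x)=\sigma'(x)/x$ is the only steady state. In the second case, $\psi$ is positive and $S(t)f\to M_1(f)\psi$ in $X_1$ for all $f\in X_1$.
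\item[(b)] $(E_m)$ holds either for all $m>1$ or for none. It holds if and only if there is $c\in\mathbb{R}$ such that $\U[\mathrm{id}](x)-c\,\U[1](x)=O(x)$ as $x\to\infty$.
\item[(c)] $(E_1)$ holds if and only if $\U[\chi_1]-c\,\U[1]$ is bounded for some $c>0$.
\end{itemize}
\end{theorem}

Steady states may exist even though $a$ vanishes at infinity. The critical decay is explicit, constant included.

\begin{corollary}\label{C4}
Assume \eqref{AB}.
\begin{itemize}
\item[(a)] If $\liminf_{x\to\infty}x^2a(x)\delta(x)>6$, then there is a steady state.
\item[(b)] If $x^2a(x)\delta(x)\le6$ for almost all large $x$, then there is none.
\item[(c)] If $\liminf_{x\to\infty}a(x)\delta(x)>0$, then $(E_m)$ holds for all $m>1$.
\end{itemize}
\end{corollary}

It follows that no condition on $a$ alone can replace \eqref{D} in Theorem~\ref{T2}(a). Indeed, given $a$, let $\theta(y):=2+y^2a(y)$ and $b(x,y):=\theta(y)x^{\theta(y)-2}y^{1-\theta(y)}$. Then \eqref{AB} holds and $\delta=2/(\theta+2)$, so that there is no steady state.

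Nor does Theorem~\ref{T2} extend to $m=1$. We describe this endpoint for monotone rates and self-similar daughter distributions
\begin{equation}\label{SS}
b(x,y)=\frac1y\,h\Big(\frac xy\Big)\,,\qquad \int_0^1zh(z)\rd z=1\,,\qquad \mathfrak{m}:=\int_0^1z|\ln z|h(z)\rd z<\infty\,.
\end{equation}
Such $b$ satisfy \eqref{D}, as $\delta$ is constant.

\begin{theorem}\label{T5}
Assume \eqref{AB} and \eqref{SS}, and let $a$ be nondecreasing and unbounded.
\begin{itemize}
\item[(a)] $\A_1$ is not closed, so that $\tilde{\A}_1\ne\A_1$.
\item[(b)] $S$ is analytic on $X_1$ if and only if $\liminf_{x\to\infty}a(Kx)/a(x)>1$ for some $K>1$.
\item[(c)] The following are equivalent: \emph{(i)} $\int^\infty\mathrm{d}x/(xa(x))<\infty$; \emph{(ii)} $S(t)$ is compact on $X_1$ for all $t>0$; \emph{(iii)} $(E_1)$ holds.
\end{itemize}
\end{theorem}

Thus, for $a(x)=x^\gamma$ with $\gamma>0$, analyticity, compactness, and exponential convergence hold in the whole range $m\ge1$. For $a(x)=(\ln(1+x))^\gamma$ with $\gamma>0$, the semigroup is never analytic on $X_1$, and $(E_1)$ holds exactly when $\gamma>1$.

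Several of our tools come from the theory of Markov semigroups. The alternative between convergence and escape of mass is known there as the Foguel alternative, see \cite{PR}. Lemma~\ref{LH} is a version of the theorems of Harris and Doeblin, and its proof follows \cite{HM,CM}. This method is applied to growth-fragmentation equations in \cite{CGY}. The criteria in Theorem~\ref{T3}(a) and~(c) are continuous counterparts of those for single birth chains \cite{CZ}, and the link between Poisson's equation and Lyapunov functions is classical \cite{GM}.

The paper is organized as follows. Section~\ref{S2} provides duality formulas and solves \eqref{Vol}. In Section~\ref{S3} we construct the semigroup and estimate the flux of mass from large to small sizes. Section~\ref{S4} deals with steady states, and Section~\ref{S5} with exponential convergence for general coefficients. Theorem~\ref{T2} is proved in Section~\ref{S6}. The key step there is to correct the weight $w_m$ so that diffusion takes over from fragmentation on the set where $a$ is small. Section~\ref{S7} contains the proof of Theorem~\ref{T5}.

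\section{Auxiliary Results}\label{S2}

We use the following results of \cite[Lemma~2.1, Proposition~4.1, Theorem~1.1(b)]{LW}.
\begin{itemize}
\item[(F1)] If $f,f''\in X_1$, then $f\in C([0,\infty))\cap C^1((0,\infty))$ and $f'(x)=-\int_x^\infty f''(y)\rd y$. By dominated convergence, this implies that $xf'(x)\to0$ as $x\to0$.
\item[(F2)] For $m\ge1$, the operator $A_mf:=f''-af$ with domain $\mathcal{D}_m$ generates a positive analytic semigroup on $X_{1,m}$. This includes the case $a\equiv0$.
\item[(F3)] If \eqref{D} holds and $m>1$, then $\A_m$ generates an analytic semigroup on $X_{1,m}$.
\end{itemize}
We also recall that a strongly continuous semigroup with generator $A$ is analytic if and only if there are $\lambda_0,C_0\ge1$ such that
\begin{equation}\label{An}
|\lambda|\,\|f\|\le C_0\|\lambda f-Af\|\,,\qquad \re\lambda\ge\lambda_0\,,
\end{equation}
for all $f$ in a core of $A$, see \cite[Section~II.4.a]{EN}. Elements of $X_{1,m}$ may be complex-valued, and inequalities between measurable functions are understood almost everywhere.

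Fix a nondecreasing $\zeta\in C^\infty([0,\infty))$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. We set $\zeta_r(x):=\zeta(x/r)$ and $\mu_r(f):=\langle f,\chi_r\rangle$. The inequality $\|f'\|_{L_1(I)}\le C(\|f\|_{L_1(I)}+\|f''\|_{L_1(I)})$ holds on every interval $I$, with a universal constant if $|I|\ge1$. Hence
\begin{equation}\label{Int}
\int_r^{2r}x^m|f'|\rd x\le C(m)\int_r^{2r}x^m\big(|f|+|f''|\big)\rd x\,,\qquad r\ge1\,.
\end{equation}

Let $\mathcal{T}$ be the space of real functions $V\in W^2_{\infty,loc}([0,\infty))$ with $V'(0)=0$. For $V\in\mathcal{T}$, we define the locally bounded functions
\[
\Delta V:=V''+\frac2xV'=\frac{(xV)''}x\,,\qquad LV:=\Delta V-aJV\,.
\]
Observe that $JV\ge0$ if $V$ is nondecreasing. A direct computation gives
\begin{equation}\label{Lw}
Lw_m\le\Delta w_m=(m-1)\frac{3+mx^2}{(1+x^2)^2}\,w_m\le\frac{\omega_m w_m}{1+x^2}\,,\qquad \omega_m:=(m-1)(m+2)\,.
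\end{equation}
By \eqref{AB} and Fubini's theorem, $\langle Bf,V\rangle=\langle f,a(V-JV)\rangle$ whenever $af\in X_{1,m}$ and $|V|\le Cw_m$. In particular, $\|Bf\|_m\le\|af\|_m$.

\begin{lemma}\label{LK}
Let $m\ge1$, $f\in\mathcal{D}_m$, and $V\in\mathcal{T}$ with $|V|\le Cw_m$. Let $G$ be measurable with $|G|\le C(1+a)w_m$.
\begin{itemize}
\item[(a)] If $LV=G$, then $\langle\A_mf,V\rangle=\langle f,G\rangle$.
\item[(b)] If $V\ge0$ and $LV\le G$, then $\langle|f|,(\re\lambda)V-G\rangle\le\langle|\lambda f-\A_mf|,V\rangle$ for $\lambda\in\mathbb{C}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_r:=(1-\zeta_r)f$. By \eqref{Int}, $(f_r,f_r'',af_r)\to(f,f'',af)$ in $X_{1,m}^3$ as $r\to\infty$. Both assertions are stable under this convergence, so we may assume that $f$ vanishes for large $x$.

Two integrations by parts then give $\langle f'',V\rangle=\langle f,\Delta V\rangle$, the boundary terms at zero vanishing by (F1) and $f(0)=0$. This proves~(a).

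For (b) we use Kato's argument. The function $u_\varepsilon:=(|f|^2+\varepsilon^2)^{1/2}-\varepsilon$ satisfies
\[
0\le u_\varepsilon\le|f|\,,\qquad |u_\varepsilon'|\le|f'|\,,\qquad u_\varepsilon''\ge(|f|^2+\varepsilon^2)^{-1/2}\re(\bar ff'')\,.
\]
We multiply the last inequality by $xV$, integrate by parts as before, and let $\varepsilon\to0$. With $s:=\bar f/|f|$ on $\{f\ne0\}$ and $s:=0$ elsewhere, we obtain $\langle\re(sf''),V\rangle\le\langle|f|,\Delta V\rangle$. Assertion~(b) follows, since
\[
|\lambda f-\A_mf|\ge(\re\lambda+a)|f|-\re(sf'')-B|f|\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{LVol}
Let $G\in L_{\infty,loc}([0,\infty))$ be real. Then \eqref{Vol} has a unique solution $\U[G]\in C([0,\infty))$. It is linear in $G$, its restriction to $[0,r]$ depends only on $G\chi_r$, it belongs to $\mathcal{T}$, and $L\,\U[G]=G$. Moreover, $\U[G]\ge0$ if $G\ge0$, and $\U[1](x)\ge x^2/6$. Finally, if $U\in L_{\infty,loc}([0,\infty))$ solves $(xU)''=x(G+aJU)$ in the sense of distributions on $(0,\infty)$, then $U-\U[G]$ is constant.
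\end{lemma}

\begin{proof}
For a locally bounded $\rho$, set $\mathcal{I}\rho(x):=\int_0^xy(1-y/x)\rho(y)\rd y$. Then $(\mathcal{I}\rho)'(x)=x^{-2}\int_0^xy^2\rho(y)\rd y$, so that $\mathcal{I}\rho\in\mathcal{T}$ and $\Delta\mathcal{I}\rho=\rho$. As $|JU(y)|\le2\sup_{[0,y]}|U|$, the $n$-th power of $U\mapsto\mathcal{I}(aJU)$ has norm at most $C(r)^n/n!$ on $C([0,r])$. Hence \eqref{Vol} is uniquely solved by its Neumann series. If $G\ge0$, then all terms of the series are nonnegative and nondecreasing, and $\mathcal{I}1=x^2/6$.

In the last assertion, $U=\alpha/x+\beta+\mathcal{I}(G+aJU)$ with constants $\alpha$ and $\beta$. Boundedness near zero forces $\alpha=0$, and $U-\beta$ solves \eqref{Vol} because $J1=0$.
\end{proof}

The failure of closedness and analyticity will be traced to an elementary property of one-sided random walks with finite mean (compare \cite{Dun}).

\begin{lemma}\label{LRW}
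Let $\varpi$ be a probability measure on $(0,\infty)$ with finite mean $\bar s$, and set $P\varphi:=\int\varphi(\cdot+s)\,\varpi(\mathrm{d}s)$. Neither of the inequalities
\[
\|\varphi\|_{L_1(\mathbb{R})}\le C\|\varphi-P\varphi\|_{L_1(\mathbb{R})}\,,\qquad |\tau|\,\|\varphi\|_{L_1(\mathbb{R})}\le C\|(i\tau+1)\varphi-P\varphi\|_{L_1(\mathbb{R})}
\]
holds with $C$ independent of $\varphi\in C_c^\infty(\mathbb{R})$ and $\tau\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Either inequality would extend to $\varphi\in L_1(\mathbb{R})$. For $\varphi(z)=e^{i\xi z}\mathbf{1}_{(0,n)}(z)$ we have $\|\varphi\|_{L_1}=n$ and $\|P\varphi-\hat\varpi(\xi)\varphi\|_{L_1}\le2\bar s$, where $\hat\varpi(\xi):=\int e^{i\xi s}\varpi(\mathrm{d}s)$. The choice $\xi=0$ rules out the first inequality. The second one gives $|\tau|\le C|i\tau+1-\hat\varpi(\xi)|$ as $n\to\infty$. This is false for $\tau=\bar s\xi$ and small $\xi\neq0$, since $\hat\varpi(\xi)=1+i\bar s\xi+o(\xi)$.
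\end{proof}

\section{The Semigroup and Its Generator}\label{S3}

For $k\ge1$ and an integer $n\ge0$, the operator $B_nf:=B(\chi_nf)$, with $B_0:=0$, is positive and bounded on $X_{1,k}$. By (F2), $A_k+B_n$ generates a positive analytic semigroup $S_n$ on $X_{1,k}$. For $0\le f\in\mathcal{D}_k$, Lemma~\ref{LK}(a) and \eqref{Lw} yield
\begin{equation}\label{Tr}
\begin{split}
\langle(A_k+B_n)f,w_k\rangle&=\langle f,\Delta w_k-\chi_naJw_k-(1-\chi_n)aw_k\rangle\\
&\le\omega_k\|f\|_k-\|(1-\chi_n)af\|_k\,.
\end{split}
\end{equation}
For such $f$, Gronwall's lemma then gives
\begin{equation}\label{Tr2}
\|S_n(t)f\|_k+\int_0^t\|(1-\chi_n)aS_n(s)f\|_k\rd s\le e^{\omega_kt}\|f\|_k\,,\qquad t\ge0\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
(a). Let $m\ge1$. By \eqref{Lw} and Lemma~\ref{LK}(b) with $V=w_m$, the densely defined operator $\A_m-\omega_m$ is dissipative. Let $k:=m+1$, $\lambda>\omega_k$, and $0\le g\in X_{1,k}$. Then $f_n:=(\lambda-A_k-B_n)^{-1}g$ is a nonnegative element of $\mathcal{D}_k\subset\mathcal{D}_m$, and \eqref{Tr} implies $\|(1-\chi_n)af_n\|_k\le\|g\|_k$. Consequently,
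\[
\|(\lambda-\A_m)f_n-g\|_m=\|(B-B_n)f_n\|_m\le\|(1-\chi_n)af_n\|_m\le\frac{\|g\|_k}n\,.
\]
The range of $\lambda-\A_m$ is therefore dense. By the Lumer--Phillips theorem, $\Ab_m$ generates a semigroup with norm at most $e^{\omega_mt}$, and we recall that $\omega_1=0$. This semigroup is positive, since $(\lambda-\Ab_m)^{-1}g=\lim f_n\ge0$. It conserves mass by Lemma~\ref{LK}(a) with $V=1$. As $\Ab_m\subset\Ab_1$, the resolvents agree on $X_{1,m}$ for large $\lambda$, and hence so do the semigroups. Finally, a generator extending $\A_m$ extends the generator $\Ab_m$ and thus equals it.

(b). Take $a(x)=x$. Let $b(x,y)=(y/x)\mathbf{1}_{(y-1,y)}(x)$ for $y>1$ and $b(x,y)=2/y$ for $y\le1$. Let $P$ be as in Lemma~\ref{LRW}, with $\varpi$ the Lebesgue measure on $(0,1)$. For $\varphi\in C_c^\infty(\mathbb{R})$ and large $n$, set $f_n(x):=\varphi(x-n)/(xw_m(n))$. Then $\|f_n''\|_m$ is bounded and $w_m(n)\,xBf_n(x)=\int_x^{x+1}y\varphi(y-n)\rd y$. As $n\to\infty$, both $\|f_n\|_m$ and $n^{-1}\|af_n\|_m$ tend to $\|\varphi\|_{L_1(\mathbb{R})}$, while
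\[
n^{-1}\|(\lambda_0+in\tau)f_n-\A_mf_n\|_m\longrightarrow\|(i\tau+1)\varphi-P\varphi\|_{L_1(\mathbb{R})}\,,\qquad\lambda_0,\tau\in\mathbb{R}\,.
\]
If $\A_m$ were closed, the closed graph theorem would give $\|af\|_m\le C(\|f\|_m+\|\A_mf\|_m)$ on $\mathcal{D}_m$, and the first inequality of Lemma~\ref{LRW} would follow. Likewise, \eqref{An} would imply the second one.
\end{proof}

We now collect four properties of $S$. The first one turns inequalities for $L$ into moment estimates.

\begin{lemma}\label{LD}
Let $m\ge1$ and $W\in\mathcal{T}$ with $0\le W\le Cw_m$. Assume that $LW\le G$, where $|G|\le Cw_m$. Then, for $0\le f\in X_{1,m}$ and $0\le s\le t$,
\[
\langle S(t)f,W\rangle\le\langle S(s)f,W\rangle+\int_s^t\langle S(\tau)f,G\rangle\rd\tau\,.
\]
\end{lemma}

\begin{proof}
Since $|G|\le Cw_m$, Lemma~\ref{LK}(b) extends to $\dom(\Ab_m)$ by continuity. For $\lambda>\omega_m$, let $v(\tau):=\lambda(\lambda-\Ab_m)^{-1}S(\tau)f$. Both $v$ and $\lambda v-\Ab_mv$ are nonnegative, so that $\frac{\mathrm{d}}{\mathrm{d}\tau}\langle v,W\rangle=\langle\Ab_mv,W\rangle\le\langle v,G\rangle$. We integrate and let $\lambda\to\infty$.
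\end{proof}

Differentiating $s\mapsto S(t-s)S_n(s)f$ gives
\begin{equation}\label{Du}
S(t)f-S_n(t)f=\int_0^tS(t-s)(B-B_n)S_n(s)f\rd s\,,\qquad f\in\mathcal{D}_k\,.
\end{equation}
In particular, $S(t)\ge S_0(t)$. Given a bounded open interval $I\subset(0,\infty)$, let $H_I$ be the Dirichlet realization of $-\partial_x^2+a$ in $L_2(I)$. For $0\le f\in C_c^\infty(I)$, the function $S_0(t)f$ is a nonnegative solution to $\partial_tu=\partial_x^2u-au$. The comparison principle and a density argument thus show that
\begin{equation}\label{Cmp}
S(t)f\ge e^{-tH_I}f\quad\text{in }I\,,\qquad 0\le f\in L_2(I)\,,
\end{equation}
where $f$ is extended by zero.

\begin{lemma}\label{LM}
For $r>0$ and $T\ge1$, there is a nonnegative $g_{r,T}\in X_1$, positive on $(0,r)$, such that
\begin{equation}\label{Min}
S(t)f\ge\mu_r(f)\,g_{r,T}\,,\qquad t\in[1,T]\,,\quad 0\le f\in X_1\,.
\end{equation}
With $\gamma_r:=M_1(g_{r,1})>0$, every real $g\in X_1$ satisfies
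\begin{equation}\label{Con}
\|S(1)g\|_1\le\|g\|_1-2\gamma_r\min\{\mu_r(g_+),\mu_r(g_-)\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(t,x,y)$ be the Dirichlet heat kernel of $I=(0,2r)$. Then $k(t,x,y)/(4\pi xy)$ is a spherical mean of the Dirichlet heat kernel of the ball of radius $2r$ in $\mathbb{R}^3$, which is positive and continuous. Hence $k(t,x,y)\ge cxy$ on $[1,T]\times(0,r)^2$ for some $c>0$. The kernel of $e^{-tH_I}$ is at least $\exp(-t\|a\|_{L_\infty(I)})k$. Thus \eqref{Min} follows from \eqref{Cmp}, positivity, and density, with $g_{r,T}$ a multiple of $x\chi_r$. For \eqref{Con}, we use mass conservation and the identity $|S(1)g|=S(1)g_++S(1)g_--2\min\{S(1)g_+,S(1)g_-\}$.
\end{proof}

The graph norm of $\Ab_1$ need not control $\|af\|_1$. It does control the rate at which fragmentation carries mass across a given size.

\begin{lemma}\label{LF}
Let $f\in\dom(\Ab_1)$, $\re\lambda\ge0$, and $r>0$. Set $\N_r:=\|\lambda f-\Ab_1f\|_1+r^{-2}\|f\|_1$. Then, with constants independent of $f$, $\lambda$, and $r$,
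\begin{align}
\langle|f|,aJ\zeta_r\rangle&\le C\N_r\,,\qquad \langle\Ab_1f,\zeta_r\rangle=\langle f,\Delta\zeta_r-aJ\zeta_r\rangle\,,\label{F1}\\
\mu_r(|Bf|)&\le\mu_{2r}(a|f|)+C\N_r\,.\label{F2}
\end{align}
If \eqref{D} holds, then also
\begin{equation}\label{F3}
\int_r^{2r}xa|f|\rd x\le C\N_r\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be either $\zeta_r$ or $x^2/(r^2+x^2)$. Then $0\le V\le1$, $JV\ge0$, and $|\Delta V|\le Cr^{-2}$. Lemma~\ref{LK}(b) with $G=LV$ gives $\langle|f|,aJV\rangle\le C\N_r$ for $f\in\mathcal{D}_1$, and Fatou's lemma extends this bound to $\dom(\Ab_1)$. If $f_n\in\mathcal{D}_1$ converges to $f$ in the graph norm, the same bound shows that $\langle|f-f_n|,aJV\rangle\to0$. The identity in \eqref{F1} thus follows from Lemma~\ref{LK}(a).

Next, $y^{-1}\int_0^{\min\{r,y\}}xb(x,y)\rd x$ is at most $1$ for all $y$, and at most $J\zeta_r(y)$ for $y\ge2r$. This gives \eqref{F2} by Fubini's theorem. Finally, the second choice of $V$ satisfies
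\[
JV(y)\ge\frac{r^2y^2}{(r^2+y^2)^2}\,\delta(y)\ge\frac4{25}\,\delta(y)\,,\qquad y\in[r,2r]\,,
\]
whence \eqref{F3}.
\end{proof}

\begin{lemma}\label{LC}
\begin{itemize}
\item[(a)] A subset of $\dom(\Ab_1)$ which is bounded for the graph norm is relatively compact in $L_1(0,r)$ for all $r>0$. If it is also bounded in $X_{1,m}$ for some $m>1$, then it is relatively compact in $X_1$.
\item[(b)] $S(t):X_{1,2}\to X_1$ is compact for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). For $f\in\mathcal{D}_1$ we have $f(0)=0$ and
\begin{equation}\label{W11}
\|f'\|_{L_1(0,r)}\le r|f'(r)|+\mu_r(|f''|)\le C(r)\,\mu_r(|f|+|f''|)\,.
\end{equation}
Since $f''=\A_1f+af-Bf$, \eqref{F2} bounds the right-hand side by a multiple of the graph norm. By density, $\dom(\Ab_1)$ embeds continuously in $W_1^1(0,r)$, and hence compactly in $L_1(0,r)$. The second statement follows from $\|(1-\chi_r)f\|_1\le\|f\|_m/w_m(r)$.

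(b). By analyticity, $S_n(t)$ maps the unit ball of $X_{1,2}$ to a set on which $\|f\|_2+\|f''-af\|_2$ is bounded. By \eqref{W11}, this set is relatively compact in $X_1$. Moreover, \eqref{Tr2} and \eqref{Du} yield $\|S(t)f-S_n(t)f\|_1\le n^{-1}e^{\omega_2t}\|f\|_2$ for $0\le f\in\mathcal{D}_2$. Thus $S_n(t)\to S(t)$ in $\mathcal{L}(X_{1,2},X_1)$.
\end{proof}

\section{Steady States and Escape of Mass}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
For real $g\in X_1$, the function $t\mapsto\|S(t)g\|_1$ is nonincreasing and has a limit. Hence \eqref{Con} implies
\begin{equation}\label{Sg}
\lim_{t\to\infty}\min\big\{\mu_r((S(t)g)_+),\mu_r((S(t)g)_-)\big\}=0\,,\qquad r>0\,.
\end{equation}

\noindent\textbf{Step~1.} Assume that there is a steady state $\psi$. It is positive by \eqref{Min}. Let $f$ be real with $|f|\le C\psi$, and set $g:=f-M_1(f)\psi$. Then $|S(t)g|\le2C\psi$, and both $(S(t)g)_\pm$ have mass $\|S(t)g\|_1/2$. By \eqref{Sg},
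\[
\limsup_{t\to\infty}\|S(t)g\|_1\le4C\|(1-\chi_r)\psi\|_1\,,\qquad r>0\,,
\]
so that $S(t)f\to M_1(f)\psi$ in $X_1$. Such $f$ span a dense subspace of $X_1$. The convergence thus holds for all $f\in X_1$, and $\psi$ is unique.

\medskip
\noindent\textbf{Step~2.} Assume that $\inf_n\mu_R(S(t_n)f)>0$ for some $0\le f\in X_1$, $R>0$, and $t_n\to\infty$. We show that there is a steady state.

Orbits starting in $\dom(\Ab_1)$ are bounded for the graph norm. We apply Lemma~\ref{LC}(a) and a diagonal argument to a countable subset of $\dom(\Ab_1)$ which is dense in $X_1$. Since the $S(t)$ are contractions, we find a subsequence and a positive linear contraction $Q$ on $X_1$ such that
\[
\mu_r(|S(t_n)g-Qg|)\longrightarrow0\,,\qquad g\in X_1\,,\ r>0\,.
\]
In particular, $\varphi:=Qf\ne0$. By \eqref{Sg}, $Qg$ does not change sign if $g$ is real, so that $M_1(Qg)=0$ implies $Qg=0$. By linearity, $Qg=M_1(Qg)\varphi/M_1(\varphi)$ for all $g$.

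For $s\ge0$ we now pass to the limit in $S(s)(\chi_rS(t_n)f)\le S(t_n)S(s)f$, first as $n\to\infty$ and then as $r\to\infty$. This gives
\[
0\le S(s)\varphi\le QS(s)f\le\frac{M_1(f)}{M_1(\varphi)}\,\varphi\,.
\]
Order intervals of $X_1$ are weakly compact. The averages $t^{-1}\int_0^tS(s)\varphi\rd s$ therefore have a weak cluster point as $t\to\infty$. It is nonnegative, is invariant under $S$, and has mass $M_1(\varphi)>0$.

\medskip
\noindent\textbf{Step~3.} Set $p(r):=\mu_r(\psi)$ if there is a steady state $\psi$, and $p(r):=0$ otherwise. By the first two steps, $\mu_r(S(t)f)\to p(r)M_1(f)$ for all $f\in X_1$. We claim that, for $\alpha,\beta\in\mathbb{R}$,
\begin{equation}\label{Fo}
W\in\mathcal{T}\,,\quad\inf W>-\infty\,,\quad LW\le\alpha+\beta\chi_r\qquad\Longrightarrow\qquad\alpha+\beta p(r)\ge0\,.
\end{equation}
We may assume $W\ge0$. By concavity, the bounded function $W_n:=n(1-e^{-W/n})\le W$ satisfies $LW_n\le e^{-W/n}LW\le e^{-W/n}(\alpha+\beta\chi_r)$. We apply Lemma~\ref{LD} to $W_n$ and a compactly supported $f\ge0$ with unit mass. Letting $n\to\infty$, we find
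\[
0\le\langle f,W\rangle+\int_0^t\big[\alpha+\beta\mu_r(S(s)f)\big]\rd s\,.
\]
Dividing by $t$ and letting $t\to\infty$ proves \eqref{Fo}.

\medskip
\noindent\textbf{Step~4.} It remains to show that $p=\sigma$. The function $W=\U[\chi_r]-\sigma(r)\U[1]$ is nonnegative, so \eqref{Fo} gives $p(r)\ge\sigma(r)$.

Conversely, let $\sigma(r)<s\le1$ and $Y:=s\,\U[1]-\U[\chi_r]$. Then $Y=(s-1)\U[1]\le0$ on $[0,r]$, and $Y(x_0)>0$ for some $x_0>r$. Suppose that $Y(x_1)<Y(x_0)$ for some $x_1>x_0$. The maximum of $Y$ on $[0,x_1]$ is then attained at some $x_*\in(r,x_1)$, and $JY(y)\ge Y(y)-Y(x_*)$ for $y\le x_1$. Since $a$ is locally bounded, $\Delta Y=s+aJY\ge s/2$ near $x_*$. Thus $x^2Y'$ is increasing near $x_*$ and vanishes at $x_*$, which contradicts maximality. Hence $Y$ is bounded from below, and \eqref{Fo} gives $p(r)\le s$. Together with $p(r)\le1$, this proves $p(r)\le\sigma(r)$.
\end{proof}

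\begin{proof}[Proof of Corollary~\ref{C4}(a)--(b)]
(a). For $W(x)=x^2$ and suitable $\varepsilon,r>0$, we have $LW=6-x^2a\delta\le-\varepsilon+(6+\varepsilon)\chi_r$. Hence $p(r)>0$ by \eqref{Fo}.

(b). Assume that $x^2a\delta\le6$ on $(r,\infty)$ and that $\psi$ is a steady state. For $n\ge2r$, set $V_n(x):=\int_0^x2z\zeta_r(z)(1-\zeta_n(z))\rd z$. Since $0\le V_n(y)-V_n(x)\le\zeta_r(y)(y^2-x^2)$ for $x<y$, we have $0\le aJV_n\le6\zeta_r$. Also,
\[
\Delta V_n=6\zeta_r(1-\zeta_n)+2x\zeta_r'-2x\zeta_n'\,.
\]
Thus $V_n$ and $LV_n$ are bounded, and $LV_n\ge2x\zeta_r'-C(1-\chi_n)$ with $C$ independent of $n$. For $V_n$, Lemma~\ref{LK}(a) extends to $\dom(\Ab_1)$ by continuity and gives $\langle\psi,LV_n\rangle=0$. Letting $n\to\infty$, we obtain $\langle\psi,x\zeta_r'\rangle\le0$, contradicting $\psi>0$.
\end{proof}

\section{Exponential Convergence}\label{S5}

\begin{lemma}\label{LH}
\begin{itemize}
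\item[(a)] Let $m>1$. Then $(E_m)$ holds if and only if there are $T,K>0$ and $q\in(0,1)$ such that
\begin{equation}\label{Ha}
\|S(T)f\|_m\le q\|f\|_m+K\|f\|_1\,,\qquad f\in X_{1,m}\,.
\end{equation}
\item[(b)] Let $m>1$. Then $(E_m)$ holds if there are $W\in\mathcal{T}$ and $C,\varepsilon,K>0$ such that $w_m/C\le W\le Cw_m$ and $LW\le-\varepsilon w_m+K$.
\item[(c)] $(E_1)$ holds if there are $r,T,c>0$ such that $\max_{s\in[0,T]}\mu_r(S(s)f)\ge cM_1(f)$ for all $0\le f\in X_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_m$ be the invariant space of real $g\in X_{1,m}$ with $M_1(g)=0$. To prove $(E_m)$, it suffices to show that some $S(T)$ is a strict contraction on $Z_m$ for an equivalent norm. Indeed, $S$ then decays exponentially on $Z_m$. For $0\le f_0\in X_{1,m}$ with unit mass, this gives $\|S(t+s)f_0-S(t)f_0\|_m\le Ce^{-\nu t}$ for $s\in[0,1]$. Hence $S(t)f_0$ converges in $X_{1,m}$ to a steady state $\psi$, and we apply the decay estimate to the real and imaginary parts of $f-M_1(f)\psi$.

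(a). Clearly $(E_m)$ implies \eqref{Ha}. Conversely, after iterating \eqref{Ha}, we may assume that $T\ge1$ and $q=1/2$. Choose $r>0$ with $w_m(r)\ge16K$. Set $\beta:=\gamma_r/(2K)$ and $\|g\|_*:=\|g\|_1+\beta\|g\|_m$, and let $g\in Z_m$.

If $\|g\|_m\ge4K\|g\|_1$, then $\|S(T)g\|_m\le\frac34\|g\|_m$. Otherwise $\|(1-\chi_r)g\|_1\le\|g\|_1/4$, so that $\mu_r(g_\pm)\ge\|g\|_1/4$, and \eqref{Con} gives $\|S(T)g\|_1\le(1-\beta K)\|g\|_1$. In both cases,
\[
\|S(T)g\|_*\le\|g\|_*-\frac\beta4\|g\|_m\le\Big(1-\frac\beta{4(1+\beta)}\Big)\|g\|_*\,.
\]

(b). We have $LW\le-\nu W+K$ with $\nu:=\varepsilon/C$. By Lemma~\ref{LD},
\[
\langle S(t)|f|,W\rangle\le e^{-\nu t}\langle|f|,W\rangle+\frac K\nu\|f\|_1\,,
\]
and \eqref{Ha} follows for large $T$.

(c). By \eqref{Min}, $S(T+1)f\ge cM_1(f)g_{r,T+1}$ for $f\ge0$. Arguing as for \eqref{Con}, we obtain $\|S(T+1)g\|_1\le(1-cM_1(g_{r,T+1}))\|g\|_1$ for $g\in Z_1$.
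\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)--(c)]
\textbf{Step~1.} Let $m,k>1$ with $k\ne m$, and assume $(E_m)$, so that \eqref{Ha} holds. We prove $(E_k)$. Put $l:=1$ if $k<m$ and $l:=k+2$ if $k>m$. Then $w_k=w_m^\theta w_l^{1-\theta}$ for some $\theta\in(0,1)$. In both cases $Lw_l\le\omega_lw_k$ by \eqref{Lw}, with $\omega_1=0$. Lemma~\ref{LD} thus gives $\|S(T)f\|_l\le\|f\|_l+C\omega_l\|f\|_k$ for $f\in X_1$ with bounded support.

Let $f\in X_1$ be supported in $[n,n+1]$. As $n\to\infty$, we have, uniformly in $f$,
\[
\|S(T)f\|_m\le(q+o(1))w_m(n)\|f\|_1\,,\qquad\|S(T)f\|_l\le(1+o(1))w_l(n)\|f\|_1\,.
\]
By H\"older's inequality, $\|S(T)f\|_k\le(q^\theta+o(1))\|f\|_k$. Hence there are $q'<1$ and $n_0$ such that $\|S(T)f\|_k\le q'\|f\|_k$ when $n\ge n_0$. Splitting a general $f\in X_{1,k}$ accordingly, we obtain
\[
\|S(T)f\|_k\le q'\|f\|_k+e^{\omega_kT}w_k(n_0)\|f\|_1\,,
\]
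and Lemma~\ref{LH}(a) yields $(E_k)$.

\medskip
\noindent\textbf{Step~2.} We show that the conditions on $\U$ are necessary. Assume $(E_m)$ for some $m\ge1$. Let $G$ be real with $|G|\le w_m$, and set $c:=\langle\psi,G\rangle$. The linear form
\[
f\longmapsto\int_0^\infty\langle S(t)f-M_1(f)\psi,G\rangle\rd t
\]
is bounded on $X_{1,m}$. It is thus equal to $\langle f,U\rangle$ for some real $U$ with $|U|\le Cw_m$. For $f\in C_c^\infty((0,\infty))$ we have
\[
\langle\A_mf,U\rangle=\int_0^\infty\frac{\mathrm{d}}{\mathrm{d}t}\langle S(t)f,G\rangle\rd t=\langle f,c-G\rangle\,,
\]
that is, $(xU)''=x(c-G+aJU)$ in the sense of distributions. By Lemma~\ref{LVol}, $\U[G]-c\,\U[1]=O(w_m)$. We use this with $(m,G)=(2,\mathrm{id})$ for~(b). For~(c) we take $(m,G)=(1,\chi_1)$, in which case $c=\mu_1(\psi)>0$.

\medskip
\noindent\textbf{Step~3.} We show that the conditions are sufficient. If $U:=c\,\U[1]-\U[\mathrm{id}]$ satisfies $|U|\le Cw_2$, then $W:=U+(C+1)w_2$ lies between $w_2$ and $(2C+1)w_2$. By \eqref{Lw},
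\[
LW\le c-x+(C+1)\omega_2\le-w_2+K\,.
\]
Lemma~\ref{LH}(b) gives $(E_2)$, and Step~1 completes the proof of~(b).

If $\U[\chi_1]-c\,\U[1]$ is bounded and $c>0$, then adding a constant produces $W\in\mathcal{T}$ with $0\le W\le C$ and $LW=\chi_1-c$. By Lemma~\ref{LD},
\[
\int_0^T\mu_1(S(s)f)\rd s\ge(cT-C)M_1(f)\,,\qquad 0\le f\in X_1\,.
\]
We choose $T=2C/c$ and deduce $(E_1)$ from Lemma~\ref{LH}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}(c)]
Since $Lw_3=6-x^2a\delta$, Lemma~\ref{LH}(b) gives $(E_3)$, and Theorem~\ref{T3}(b) applies.
\end{proof}

\section{Sharp Conditions on the Fragmentation Rate}\label{S6}

We begin with a lower bound, which does not require \eqref{D}.

\begin{lemma}\label{LE}
Let $m\ge1$ and $t,\ell>0$ with $\kappa(\ell)<\infty$. For every compact operator $\mathcal{K}$ on $X_{1,m}$,
\[
\|S(t)-\mathcal{K}\|_{\mathcal{L}(X_{1,m})}\ge\exp\Big[-t\Big(\frac{\pi^2}{\ell^2}+\frac{2\kappa(\ell)}\ell\Big)\Big]\,.
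\]
\end{lemma}

\begin{proof}
Pick intervals $I_n=(x_n,x_n+\ell)$ with $x_n\to\infty$ and $\int_{I_n}a\to\kappa(\ell)$. Let $\lambda_n$ be the first eigenvalue of $H_{I_n}$, and let $\varphi_n\ge0$ be a corresponding eigenfunction, extended by zero, with $\|\varphi_n\|_m=1$. Testing the Rayleigh quotient with $\sin(\pi(x-x_n)/\ell)$ shows that $\lambda_n\le\pi^2\ell^{-2}+2\ell^{-1}\int_{I_n}a$. By \eqref{Cmp},
\[
\|(S(t)-\mathcal{K})\varphi_n\|_m\ge e^{-t\lambda_n}-\|\mathbf{1}_{I_n}\mathcal{K}\varphi_n\|_m\,.
\]
The last term tends to zero, because $(\mathcal{K}\varphi_n)_n$ is relatively compact and $x_n\to\infty$.
\end{proof}

In the opposite direction, $w_m$ is not a Lyapunov function on the set where $a$ vanishes. We repair this with a bounded correction, which is uniformly concave on that set and whose convexity elsewhere is absorbed by the fragmentation term.

\begin{lemma}\label{LL}
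Assume \eqref{D}. Let $m>1$, $\ell>0$, and $0<\kappa<\kappa(\ell)$, and set
\[
d:=\frac{\delta_0}2\min\Big\{1,\frac{m-1}2\Big\}\,,\qquad\varepsilon:=d\min\Big\{\frac1{36\ell^2},\frac\kappa{4\ell}\Big\}\,.
\]
There are $W\in\mathcal{T}$ and $K>0$ such that $w_m/2\le W\le2w_m$ and $LW\le-\frac\varepsilon2w_m+K$.
\end{lemma}

\begin{proof}
\textbf{Step~1.} Let $I_j:=(j\ell,(j+1)\ell)$, and choose $j_0$ such that $j_0\ell\ge1$ and $\int_{I_j}a\ge\kappa$ for $j\ge j_0$. For these $j$, the function $\rho_j:=a\mathbf{1}_{I_j}/\int_{I_j}a$ is a probability density. If $j>j_0$, the midpoint of $I_j$ lies between the barycenters of $\rho_{j-1}$ and $\rho_{j+1}$. There is thus $\theta_j\in[0,1]$ such that
\[
g_j:=\ell\theta_j\rho_{j-1}+\ell(1-\theta_j)\rho_{j+1}-\mathbf{1}_{I_j}\qquad\text{satisfies}\qquad\int g_j\rd x=\int xg_j\rd x=0\,.
\]
Consequently, $\eta_j(x):=\int_0^x(x-y)g_j(y)\rd y$ is supported in $[(j-1)\ell,(j+2)\ell]$, with $|\eta_j'|\le\ell$ and $|\eta_j|\le3\ell^2$. The locally finite sum $\eta:=\sum_{j>j_0}\eta_j$ belongs to $\mathcal{T}$ and satisfies $|\eta|\le9\ell^2$, $|\eta'|\le3\ell$, and
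\begin{equation}\label{eta}
\eta''\le\frac{2\ell}\kappa\,a-1\quad\text{ in }((j_0+1)\ell,\infty)\,.
\end{equation}

\noindent\textbf{Step~2.} Set $W:=(1+\varepsilon\eta)w_m$. Since $|\varepsilon\eta|\le d/4\le1/8$, we have $w_m/2\le W\le2w_m$. Let $y\ge1$, $x\in(0,y)$, and $u:=(1+x^2)/(1+y^2)$. Then $1-u\ge(1-x^2/y^2)/2$ and
\[
1-\frac{w_m(x)}{w_m(y)}=1-u^{(m-1)/2}\ge\min\Big\{1,\frac{m-1}2\Big\}(1-u)\,.
\]
Hence $Jw_m(y)\ge d\,w_m(y)$. As $w_m$ is nondecreasing, $|J(\varepsilon\eta w_m)|\le\frac d2w_m$. Therefore $JW\ge\frac d2w_m$ on $[1,\infty)$. On the other hand, \eqref{Lw} and \eqref{eta} show that, for large $x$,
\[
\Delta W=\varepsilon\eta''w_m+2\varepsilon\eta'\Big(w_m'+\frac{w_m}x\Big)+(1+\varepsilon\eta)\Delta w_m\le\Big(\frac d2\,a-\varepsilon+\frac Cx\Big)w_m\,.
\]
Thus $LW\le-\varepsilon w_m/2$ for large $x$. Since $LW$ is locally bounded on $[0,\infty)$, the lemma follows.
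\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a). If $\kappa\equiv0$, we let $\ell\to\infty$ in Lemma~\ref{LE}. Every $S(t)$ is then at distance at least one from the operators of rank one, and $(E_m)$ fails. If $\kappa(\ell)>0$ for some $\ell$, Lemmas~\ref{LL} and~\ref{LH}(b) give $(E_k)$ for every $k>1$. The steady state is unique and positive by Theorem~\ref{T3}(a). Being a fixed point of $S$ in $X_{1,k}$, it belongs to $\dom(\Ab_k)$, which equals $\mathcal{D}_k\subset\mathcal{D}_1$ by (F3).

(b). If $S(t)$ is compact for some $t>0$, then Lemma~\ref{LE} with $\mathcal{K}=S(t)$ forces $\kappa\equiv\infty$. Conversely, if $\kappa\equiv\infty$, we may take $\kappa=1/\ell$ in Lemma~\ref{LL} with $\ell$ arbitrarily small. Lemma~\ref{LK}(b) with $V=W$ and $\lambda=0$ then shows that, for each $\vartheta>0$,
\begin{equation}\label{Eh}
\|f\|_m\le\vartheta\|\A_mf\|_m+C(\vartheta)\|f\|_1\,,\qquad f\in\mathcal{D}_m\,.
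\end{equation}
By Lemma~\ref{LC}(a), a sequence which is bounded for the graph norm of $\A_m$ has a subsequence converging in $X_1$. By \eqref{Eh}, this subsequence is a Cauchy sequence in $X_{1,m}$. Hence $\A_m$ has compact resolvent. Since $S$ is analytic on $X_{1,m}$ by (F3), $S(t)$ is compact for all $t>0$ \cite[Theorem~II.4.29]{EN}.
\end{proof}

\section{The Space of Finite Mass Revisited}\label{S7}

In this section $a$ and $b$ are as in Theorem~\ref{T5}. Let $r$ be such that $a(r)>0$. Summing \eqref{F3} over dyadic intervals, we obtain, in the notation of Lemma~\ref{LF},
\begin{equation}\label{Tail}
\|(1-\chi_r)f\|_1\le C\,\Theta(r)\,\N_r\,,\qquad\Theta(r):=\sum_{j\ge0}\frac1{a(2^jr)}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T5}(a)]
Suppose that $\A_1$ is closed. By the closed graph theorem, $\|a(1-\A_1)^{-1}g\|_1\le C_1\|g\|_1$ on $X_1$. Let $r$ be large, let $g\ge0$ have unit mass and support in $(2r^2,\infty)$, and set $f:=(1-\A_1)^{-1}g\ge0$. For $s\in(r,r^2)$, Lemma~\ref{LK}(a) gives
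\[
1=\langle g,\zeta_s\rangle=\langle f,\zeta_s-\Delta\zeta_s+aJ\zeta_s\rangle\le\frac{C_1}{a(r)}+\frac C{r^2}+\langle af,J\zeta_s\rangle\,.
\]
Since $\int_0^\infty(\zeta_s(y)-\zeta_s(zy))\,\mathrm{d}s/s=|\ln z|$ for $z\in(0,1)$, we have $\int_0^\infty J\zeta_s(y)\,\mathrm{d}s/s=\mathfrak{m}$ for all $y>0$. Averaging over $(r,r^2)$ with respect to $\mathrm{d}s/s$ yields
\[
1\le\frac{C_1}{a(r)}+\frac C{r^2}+\frac{C_1\mathfrak{m}}{\ln r}\,,
\]
which is false for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(b)]
\textbf{Step~1.} Assume that $\liminf_{x\to\infty}a(Kx)/a(x)>1$ for some $K>1$. Comparison with a geometric series gives $\Theta(r)\le C/a(r)$ for large $r$. Let $\lambda_0$ and $C_0$ be the constants in \eqref{An} for the heat semigroup on $X_1$, see (F2), and fix $\varepsilon:=1/(4C_0)$. For $\re\lambda\ge\lambda_0$ with $|\lambda|$ large, let $r$ be the power of $2$ such that
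\[
a(r)\le\varepsilon|\lambda|<a(2r)\,.
\]
Then $r\to\infty$ as $|\lambda|\to\infty$. Let $f\in\mathcal{D}_1$. Large sizes are controlled by \eqref{Tail}, which gives
\begin{equation}\label{Big}
|\lambda|\,\|(1-\chi_{2r})f\|_1\le C\N_r\,.
\end{equation}
For small sizes, \eqref{F3} implies $\mu_{8r}(a|f|)\le\varepsilon|\lambda|\|f\|_1+C\N_r$. By \eqref{F2}, a bound of the same form holds for $\mu_{4r}(|Bf|)$. Hence
\begin{equation}\label{Small}
\mu_{4r}(|\lambda f-f''|)\le2\varepsilon|\lambda|\|f\|_1+C\N_r\,.
\end{equation}
The function $F:=(1-\zeta_{2r})f$ satisfies
\[
\lambda F-F''=(1-\zeta_{2r})(\lambda f-f'')+2\zeta_{2r}'f'+\zeta_{2r}''f\,.
\]
By \eqref{Int} and \eqref{Small}, the last two terms have norm at most $Cr^{-1}(|\lambda|\|f\|_1+\N_r)$ in $X_1$. Combining $|\lambda|\|F\|_1\le C_0\|\lambda F-F''\|_1$ with \eqref{Big} and \eqref{Small}, we arrive at
\[
|\lambda|\|f\|_1\le\Big(\frac12+\frac Cr\Big)|\lambda|\|f\|_1+C\|\lambda f-\A_1f\|_1+\frac C{r^2}\|f\|_1\,.
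\]
This proves \eqref{An} for $\Ab_1$, with larger constants.

\medskip
\noindent\textbf{Step~2.} Assume now that $\liminf_{x\to\infty}a(Kx)/a(x)=1$ for all $K>1$. Let $\varphi\in C_c^\infty(\mathbb{R})$ be supported in $[-l,l]$. There are $x_n\to\infty$ such that $a(e^lx_n)/a(e^{-l}x_n)\to1$, and $\alpha_n:=a(x_n)\to\infty$. The formula $R_n\varphi(x):=x^{-2}\varphi(\ln(x/x_n))$ defines an isometry from $L_1(\mathbb{R})$ onto $X_1$, and
\[
\int_x^\infty b(x,y)R_n\varphi(y)\rd y=R_nP\varphi(x)\,.
\]
Here $P$ is as in Lemma~\ref{LRW}, and $\varpi$ is the image of $zh(z)\mathrm{d}z$ under $z\mapsto-\ln z$, which has mean $\mathfrak{m}$. Let $f_n:=R_n\varphi$. Then $\|f_n''\|_1\to0$, and $a/\alpha_n\to1$ uniformly on the support of $f_n$. Therefore,
\[
\alpha_n^{-1}\|(\lambda_0+i\tau\alpha_n)f_n-\A_1f_n\|_1\longrightarrow\|(i\tau+1)\varphi-P\varphi\|_{L_1(\mathbb{R})}\,,\qquad\lambda_0,\tau\in\mathbb{R}\,.
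\]
By Lemma~\ref{LRW}, \eqref{An} cannot hold for $\Ab_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(c)]
Let $t>0$, let $f\ge0$ have unit mass, and set $F:=\int_0^tS(s)f\rd s$. Then $F\in\dom(\Ab_1)$, $\Ab_1F=S(t)f-f$, and $\|F\|_1=t$. We apply Lemma~\ref{LF} to $F$ with $\lambda=0$, so that $\N_r\le2+t$ for $r\ge1$.

\medskip
\noindent(i)$\Rightarrow$(ii). By (i) and monotonicity, $\Theta(r)\to0$ as $r\to\infty$. For $g\in X_1$ we write
\[
tS(2t)g=S(t)\int_0^tS(t-s)\chi_rS(s)g\rd s+\int_0^tS(2t-s)(1-\chi_r)S(s)g\rd s\,.
\]
The first integral defines a bounded operator from $X_1$ to $X_{1,2}$, so the first term is compact by Lemma~\ref{LC}(b). By \eqref{Tail}, applied to $F$ with $f=|g|/\|g\|_1$, the second term has norm at most $C\Theta(r)(2+t)\|g\|_1$. Letting $r\to\infty$ shows that $S(2t)$ is compact.

\medskip
\noindent(ii)$\Rightarrow$(iii). By compactness, there is $r>0$ such that $\mu_r(S(1)f)\ge1/2$ for all $f\ge0$ with unit mass. Lemma~\ref{LH}(c) applies.

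\medskip
\noindent(iii)$\Rightarrow$(i). By $(E_1)$ we may fix $t>0$, and then $R\ge1$, such that
\[
\langle S(t)f,\zeta_r\rangle+t\|\Delta\zeta_r\|_{L_\infty}\le\frac12
\]
for all $r\ge R$ and all $f\ge0$ with unit mass. Let $R'>R$, and choose such an $f$ with support in $(2R',\infty)$. For $r\in(R,R')$, the identity in \eqref{F1} gives
\[
\langle F,aJ\zeta_r\rangle=\langle f-S(t)f,\zeta_r\rangle+\langle F,\Delta\zeta_r\rangle\ge\frac12\,.
\]
Now $0\le J\zeta_r\le1$, and $J\zeta_r$ vanishes on $(0,r)$. For $j\ge1$ and $y\ge2^jr$ we have $J\zeta_r(y)\le h_j:=\int_0^{2^{1-j}}zh(z)\rd z$, and $\sum_jh_j<\infty$ because $\mathfrak{m}<\infty$. By \eqref{F3},
\[
\frac12\le\int_r^{2^nr}xaF\rd x+C(2+t)\sum_{j\ge n}h_j\,,\qquad n\ge1\,.
\]
We fix $n$, independently of $r$ and $R'$, so that the last term is at most $1/4$. Then $a(2^nr)\int_r^{2^nr}xF\rd x\ge1/4$, and Fubini's theorem yields
\[
\int_R^{R'}\frac{\mathrm{d}r}{r\,a(2^nr)}\le4\int_R^{R'}\int_r^{2^nr}xF(x)\rd x\,\frac{\mathrm{d}r}r\le4nt\ln2\,.
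\]
Letting $R'\to\infty$ gives (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W.~Arendt and C.~J.~K. Batty, \emph{Exponential stability of a diffusion equation with absorption}, Differential Integral Equations, 6 (1993), pp.~1009--1024.

\bibitem{BLL} J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, Vols.~I and~II, CRC Press, Boca Raton, 2020.

\bibitem{CGY} J.~A. Ca\~nizo, P.~Gabriel, and H.~Yolda\c{s}, \emph{Spectral gap for the growth-fragmentation equation via Harris's theorem}, SIAM J. Math. Anal., 53 (2021), pp.~5185--5214.

\bibitem{CM} J.~A. Ca\~nizo and S.~Mischler, \emph{Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups}, arXiv:2110.09650.

\bibitem{CZ} M.-F. Chen and Y.-H. Zhang, \emph{Unified representation of formulas for single birth processes}, arXiv:1411.6099.

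\bibitem{Dun} N.~Dungey, \emph{Subordinated discrete semigroups of operators}, Trans. Amer. Math. Soc., 363 (2011), pp.~1721--1741.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{FJMOS} J.~Ferkinghoff-Borg, M.~H. Jensen, J.~Mathiesen, P.~Olesen, and K.~Sneppen, \emph{Competition between diffusion and fragmentation: An important evolutionary process of nature}, Phys. Rev. Lett., 91 (2003), 266103.

\bibitem{GM} P.~W. Glynn and S.~P. Meyn, \emph{A Liapounov bound for solutions of the Poisson equation}, Ann. Probab., 24 (1996), pp.~916--931.

\bibitem{HM} M.~Hairer and J.~C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, Basel, 2011, pp.~109--117.

\bibitem{Lau} Ph.~Lauren\c{c}ot, \emph{Steady states for a fragmentation equation with size diffusion}, Banach Center Publ., 66 (2004), pp.~211--219.

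\bibitem{LW} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: Well-posedness and long-term behavior}, arXiv:2104.14798.

\bibitem{LW2} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: Small and large size behavior of stationary solutions}, arXiv:2105.10166.

\bibitem{LW3} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Well-posedness of the coagulation-fragmentation equation with size diffusion}, arXiv:2110.09095.

\bibitem{Mol} A.~M. Molchanov, \emph{On conditions for discreteness of the spectrum of self-adjoint differential equations of the second order} (in Russian), Trudy Moskov. Mat. Obshch., 2 (1953), pp.~169--199.

\bibitem{PR} K.~Pich\'or and R.~Rudnicki, \emph{Asymptotic decomposition of substochastic operators and semigroups}, J. Math. Anal. Appl., 436 (2016), pp.~305--321.

\end{thebibliography}
\end{document}
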